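\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fS}{\mathfrak S}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Green functions inside the spectrum]{Green functions inside the spectrum and localization for fractional Schr\"odinger operators with Poissonian potentials}
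\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact long-distance asymptotics of the Green function of $H=(-\Delta)^{\alpha/2}+V$ at low energies $E$ that belong to the spectrum. Here $V$ is a Poissonian potential of short range, and hard obstacles are allowed. To leading order the Green function is the jump kernel multiplied by two independent copies of the random field $(H-E)^{-1}1$. We also prove spectral and dynamical localization. The results hold in every dimension, for every $\alpha\in(0,2)$ and at every intensity. They follow from a multiscale analysis for summable jump kernels whose only input on the law of $V$, besides stationarity and finite range, is the regularity of the density of states.
\end{abstract}

\section{Introduction and main results}

Let $d\ge1$, $\alpha\in(0,2)$ and $r:=d+\alpha$. Let $X$ be the isotropic $\alpha$-stable process generated by $-(-\Delta)^{\alpha/2}$, with laws $\mathbf P_x$ and jump kernel $j(z)=C_{d,\alpha}|z|^{-r}$. By \cite[Theorem 2.1]{BG} and scaling, its transition density satisfies
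\begin{equation}\label{e:q}
q(t,z)\le C\big(t^{-d/\alpha}\wedge t|z|^{-r}\big),\qquad \lim_{|z|\to\infty}q(t,z)/j(z)=t.
\end{equation}
For a Borel function $V:\R^d\to[0,\infty]$, the operator $H=(-\Delta)^{\alpha/2}+V$ is defined by the closed form
\[
\fh[f]=\cE(f)+\int V|f|^2,\qquad \cE(f)=\frac12\iint|f(x)-f(y)|^2j(x-y)\,dx\,dy .
\]
It acts in the closure $\cH\subset L^2(\R^d)$ of the form domain. Functions of $H$, among them the spectral projections $P_J$, are extended by zero on $\cH^\perp$. Monotone convergence of forms \cite{Si1}, applied to $V\wedge n$, gives the Feynman--Kac formula
\[
T_tf(x):=e^{-tH}f(x)=\mathbf E_x\Big[\exp\Big(-\int_0^tV(X_s)\,ds\Big)f(X_t)\Big].
\]

Chen, Kaleta and Wang \cite{CKW} obtained global heat kernel and Green function estimates for potentials comparable to a radial doubling profile $g(|x|)$ that tends to infinity. Under an additional monotonicity condition, their Theorem 1.3 gives
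\begin{equation}\label{e:CKW}
H^{-1}(x,y)\asymp\frac1{g(|x|)}\cdot\frac1{|x-y|^{d+\alpha}}\cdot\frac1{g(|y|)},\qquad |x-y|\ge1 .
\end{equation}
The ground state decays like $g(|x|)^{-1}|x|^{-d-\alpha}$, see \cite{KK}. Both formulas say that long distances are crossed in a single jump. Their proofs need the growth of $V$. They also need positivity, which is available only up to the bottom of the spectrum.

Our goal is to show that the single jump law holds, with its exact constant, when neither is available. The potential will be stationary, so any confinement must come from disorder. The energy will lie in the spectrum, where the resolvent is unbounded and has no sign.

Let $Q_x=x+[0,1)^d$ and $\I_x=\I_{Q_x}$ for $x\in\Z^d$. Put
\[
\sigma_x(J)=\|\I_xP_J\|_{\HS}^2,\qquad \cN(J)=\Ee\,\sigma_0(J),
\]
where $\Ee$ is the expectation over $V$. Thus $\cN$ is the density of states measure.

\medskip\noindent\textbf{Assumption (H)}
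\begin{itemize}
\item[(H1)] \emph{The random field $V:\R^d\to[0,\infty]$ is jointly measurable and $\Z^d$-stationary, and $\Pp(\int V>0)>0$. For some $\varrho>0$, its restrictions to any two sets at distance greater than $\varrho$ are independent.}
\item[(H2)] \emph{There is $\bar E\in(0,1]$ such that $\cN(J)\le C_\theta|J|^\theta$ for every $\theta\in(0,1)$ and every interval $J\subset[0,\bar E]$.}
\end{itemize}
No monotone dependence on a coupling constant is assumed. This is what allows us to treat Poissonian potentials.

\medskip
The study of stable processes among Poissonian traps goes back to Donsker and Varadhan \cite{DV} and \^Okura \cite{O}. Kaleta and Pietruska-Pa{\l}uba obtained quenched asymptotics for this model \cite{KP1} and Lifshitz tails for alloy potentials \cite{KP2}. These results concern the distribution of the spectrum and leave its type open. For the Laplacian with a Poissonian potential, localization is due to Germinet, Hislop and Klein \cite{GHK}, who built on Bourgain and Kenig \cite{BK}. That method tolerates exponentially small gaps between energies, which a polynomial jump kernel does not.

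More is known on the lattice, where one can average over a single site variable. Aizenman and Molchanov \cite{AM} proved localization for summable power-law hopping at strong disorder; see \cite{GR,DMR} for the discrete fractional Laplacian. Shi \cite{Sh} gave a multiscale proof for sufficiently fast power decay, and Jiang and Shi \cite{JS1,JS2} have recently extended localization to further regimes. Disertori, Maturana Escobar and Rojas-Molina \cite{DMR} record that localization for the fractional Laplacian in the continuum was not available. We know of no published localization theorem for stable processes among Poissonian traps, and of no exact asymptotics of the Green function inside the spectrum for these operators, on the lattice or in the continuum.

\medskip
We write $\langle f,g\rangle=\int fg$, and $L^2_c$ for the $L^2$ functions with bounded support. Our first result is the counterpart of \eqref{e:CKW}.

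\begin{theorem}\label{t:green}
Let Assumption {\bf(H)} hold. There is $E_0>0$ such that the following is true for each $E\in[0,E_0]$.
\begin{itemize}
\item[(1)] Almost surely, for all $\phi\in L^2_c$ the limit $G_E\phi=\lim_{\eta\downarrow0}(H-E-i\eta)^{-1}\phi$ exists in $L^2$, and
\[
\int(1+|x|)^\beta|G_E\phi(x)|\,dx<\infty\qquad\text{for all }\beta<\alpha .
\]
The formula $\langle U_E,\phi\rangle=\int G_E\phi$ defines a $\Z^d$-stationary random field $U_E\in L^2_{\rm loc}$. It does not vanish identically unless $\cH=\{0\}$.
\item[(2)] Let $\phi,\phi'\in L^2_c$ and $\phi'_z=\phi'(\cdot-z)$. As $|z|\to\infty$ in $\Z^d$,
\begin{equation}\label{e:main}
|z|^{d+\alpha}\langle G_E\phi,\phi'_z\rangle-C_{d,\alpha}\langle U_E,\phi\rangle\langle U_E,\phi_z'\rangle\longrightarrow0\quad\text{in probability.}
\end{equation}
Moreover, $|z|^{d+\alpha}\langle G_E\phi,\phi'_z\rangle$ converges in law to $C_{d,\alpha}\langle U_E,\phi\rangle\langle U'_E,\phi'\rangle$, where $U_E'$ is an independent copy of $U_E$.
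\end{itemize}
\end{theorem}

The second result says that disorder does confine the particle.

\begin{theorem}\label{t:loc}
Let Assumption {\bf(H)} hold, and let $I=[0,E_0]$ with the same $E_0$.
\begin{itemize}
\item[(1)] Almost surely, the spectrum of $H$ in $I$ is pure point, the eigenvalues in $I$ have finite multiplicity, and each corresponding eigenfunction $\psi$ satisfies
\[
\int(1+|x|)^\beta|\psi(x)|\,dx<\infty\qquad\text{for all }\beta<\alpha .
\]
\item[(2)] There are $s,C>0$ such that
\[
\Ee\sup_{t\in\R}\big\|\I_{\{|x|\ge L\}}e^{-itH}P_I\I_0\big\|_{\HS}^2\le CL^{-s},\qquad L\ge1 .
\]
\end{itemize}
\end{theorem}

The third result verifies the assumption.

\begin{theorem}\label{t:poisson}
Let $\omega$ be a Poisson point process of any intensity $\nu>0$. Let $u:\R^d\to[0,\infty]$ be a Borel function with bounded support such that $\int u>0$ and $u(tx)\le u(x)$ for all $x$ and $t\ge1$. Then
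\[
V(x)=\sum_{y\in\omega}u(x-y)
\]
satisfies Assumption {\bf(H)}, and almost surely the spectrum of $H$ is $[0,\infty)$. In particular, Theorems \ref{t:green} and \ref{t:loc} hold for this model.
\end{theorem}

\begin{example}
Take $u=+\infty$ on a ball centred at the origin and $u=0$ elsewhere. Then $H$ is the Dirichlet fractional Laplacian in the complement of a Poissonian family of balls. For every radius and intensity, its eigenvalues are dense in an interval $[0,E_0]$, its eigenfunctions span the corresponding spectral subspace, and \eqref{e:main} holds at each energy of this interval. The same is true for every nonzero, radially non-increasing $u$ with bounded support.
\end{example}

We add some comments on the results and the method.
\begin{itemize}
\item[(1)] Formally, $U_E$ solves $(H-E)U_E=1$. For $E=0$ it is the landscape function of Filoche and Mayboroda \cite{FM}. It takes the place of $1/g$ in \eqref{e:CKW}. Since $U_E\ne0$, the limit in Theorem \ref{t:green}(2) is nontrivial for suitable $\phi,\phi'$, so the exponent $d+\alpha$ is exact. The range $\beta<\alpha$ is the range of finite moments of $j$ at infinity.
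\item[(2)] The induction on scales descends from Fr\"ohlich and Spencer \cite{FS} and von Dreifus and Klein \cite{vDK}. There a resonance is paid for by a long chain of good boxes. Here one jump bypasses any chain, and the total margin at scale $L$ is only $L^{-\alpha}$. We therefore describe a good box by an $\ell^\infty\to\ell^1$ inequality with a tail term, modelled on non-local regularity theory \cite{DKP}. We measure the failure of this inequality by one number, and we cut off approximate solutions without loss (Lemma \ref{l:cut}).
\item[(3)] The monotonicity of $u$ along rays is used only to prove (H2), by dilating the point process. We do not remove it. Nothing is claimed above $E_0$, and the exponent $s$ is not optimized.
\end{itemize}

Section \ref{s:2} collects kernel estimates that are uniform in $V$, and a Lifshitz-type bound. Section \ref{s:3} contains the deterministic estimates in boxes, and Section \ref{s:4} the induction at a fixed energy. Theorem \ref{t:poisson} is proved in Section \ref{s:5}, and Theorems \ref{t:green} and \ref{t:loc} in Section \ref{s:6}.

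\section{Preliminaries}\label{s:2}

Constants may depend on $d$, $\alpha$, the law of $V$ and the exponents in use. They never depend on the energy, the scale or the realization of $V$.

A set $A\subset\Z^d$ is identified with $\bigcup_{x\in A}Q_x$. We put $[f](x)=\|f\|_{L^2(Q_x)}$ and $\|f\|_{p,A}=\|[f]\|_{\ell^p(A)}$, and we omit $A$ when $A=\Z^d$. Note that $\|f\|_{L^1}\le\|f\|_1$. A \emph{box} of size $L\in\mathbb N$ is a set $B=B(z,L)=\{x\in\Z^d:|x-z|_\infty\le L\}$ with $z\in\Z^d$, and $kB=B(z,kL)$. We attach to it
\[
w_B(x)=\Big(1+\frac{|x-z|_\infty}L\Big)^{-r},\qquad \|f\|_B=\sum_xw_B(x)[f](x),\qquad \|f\|_B^*=\sup_x\frac{[f](x)}{w_B(x)} .
\]
The same notation is used for sequences on $\Z^d$. The space $\cX=\{f:\|f\|_B<\infty\}$ does not depend on $B$ and contains $L^2$. Splitting the sum according to whether $|y-z|\ge|x-z|/2$, we find
\begin{equation}\label{e:conv}
\sum_y(\ell+|x-y|)^{-r}w_B(y)\le C\ell^{-\alpha}w_B(x),\qquad 1\le\ell\le L .
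\end{equation}

Our basic operator is
\[
R=(H+1)^{-1},\qquad Rf(x)=\mathbf E_x\big[e^{-\int_0^\zeta V(X_s)\,ds}f(X_\zeta)\big],
\]
where $\zeta$ is an independent exponential time of mean one.

\begin{lemma}\label{l:ker}
{\rm(1)} We have $\|\I_xR^n\I_y\|\le Cn(1+|x-y|)^{-r}$ for $n\ge1$, and $\sigma_x([0,2])\le C$. In particular, $\|Rf\|_B\le C\|f\|_B$.

{\rm(2)} If $V=V'$ on the ball of radius $s$ about $x\in\R^d$, then
\[
|T^V_tf(x)-T^{V'}_tf(x)|\le Ct\int(s+|x-y|)^{-r}|f(y)|\,dy .
\]
\end{lemma}

\begin{proof}
The operator $R^n$ is a contraction and an average of the $T_t$ over a random time of mean $n$. Also $\sigma_x([0,2])\le e^4\|\I_xT_1\|^2_{\HS}$. So (1) follows from \eqref{e:q} and \eqref{e:conv}.

The left side in (2) is at most $\mathbf E_x[|f(X_t)|;\tau\le t]$, where $\tau$ is the exit time from the ball. For the part of $f$ carried by $\{|y-x|\ge s/2\}$, use \eqref{e:q}. For the other part, use the strong Markov property and $q(t-\tau,y-X_\tau)\le Cts^{-r}$.
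\end{proof}

It follows from (2) that
\begin{equation}\label{e:HS}
\|\I_x(T_t^V-T_t^{V'})\|_{\HS}\le Cts^{-r/2}\quad\text{if $V=V'$ within distance $s\ge1$ of $Q_x$.}
\end{equation}
The next lemma is the single jump law below the spectrum, with an error that is uniform in the potential.

\begin{lemma}\label{l:jump}
Let $L\to\infty$ and $L/|z|\to0$. Uniformly in $V$ and in $f,g\in L^2$ supported within distance $L$ of $0$ and of $z$, respectively,
\[
\langle f,Rg\rangle=j(z)\Big(\int Rf\int Rg+o(1)\|f\|_{L^1}\|g\|_{L^1}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $f$ and $g$ are probability densities. Let $A,A'$ be the balls of radius $2L$ about $0$ and $z$, and let $R^A,R^{A'}$ be the resolvents killed on leaving them. Consider the paths that leave $A$ before time $\zeta$ by a jump into $A'$ and then stay in $A'$ until $\zeta$. By the L\'evy system formula and the strong Markov property, they contribute
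\[
I_V=\int_A\int_{A'}R^Af(x)\,j(x-y)\,R^{A'}g(y)\,dy\,dx
\]
to $\langle f,Rg\rangle$. Here $j(x-y)=(1+o(1))j(z)$. Moreover,
\[
0\le\int(R-R^A)f\le\mathbf P_0\Big(\sup_{s\le\zeta}|X_s|\ge L\Big)=o(1),
\]
and likewise for $g$. Hence $I_V=j(z)(\int Rf\int Rg+o(1))$.

The contribution of the other paths is nonnegative and is largest when $V=0$. In that case $I_0=(1+o(1))j(z)$, while $\langle f,Rg\rangle=(1+o(1))j(z)$ by \eqref{e:q} and dominated convergence. So this contribution is $o(j(z))$.
\end{proof}

We will use a crude Poincar\'e inequality. If $Q$ is a cube of side $\ell\ge1$ and $|Q\cap\{V\ge a\}|\ge a>0$, then
\begin{equation}\label{e:poinc}
\int_Q|f|^2\le C_a\ell^r\Big(\iint_{Q\times Q}|f(x)-f(y)|^2j(x-y)\,dx\,dy+\int_QV|f|^2\Big).
\end{equation}
To see this, integrate $|f(x)|^2\le2|f(x)-f(y)|^2+2|f(y)|^2$ over $x\in Q$ and $y\in Q\cap\{V\ge a\}$.

For a box $B$, let $H_B$ be the operator whose potential is $V$ on $3B$ and $+\infty$ elsewhere. Put $R_B=(H_B+1)^{-1}$.

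\begin{lemma}\label{l:lif}
Assume {\rm(H1)}, and let $\varepsilon,p>0$. For boxes of size $L$ we have $\Pp(H_B\ge L^{-\varepsilon})\ge1-CL^{-p}$. Moreover, $\cN([0,\eta])\le C\eta^p$ for $0<\eta\le1$.
\end{lemma}

\begin{proof}
For some $a>0$, the event $|Q_0\cap\{V\ge a\}|\ge a$ has positive probability. By independence, a lattice cube of side $\ell$ fails the hypothesis of \eqref{e:poinc} with probability at most $Ce^{-c\ell^d}$. Cover $3B$ by disjoint cubes of side $\ell=\lceil L^{\varepsilon/(2r)}\rceil$ and add up \eqref{e:poinc}. This proves the first claim.

For the second, let $t=1/\eta$ and $B=B(0,\lceil t^N\rceil)$. By \eqref{e:HS},
\[
\sigma_0([0,\eta])^{1/2}\le e\|\I_0T_t\|_{\HS}\le C\|e^{-(t-1)H_B}\|+Ct^{1-Nr/2}.
\]
Take $N$ large and apply the first claim with $\varepsilon=1/(2N)$.
\end{proof}

\section{Deterministic estimates in boxes}\label{s:3}

Fix $\gamma\in(0,\alpha/2]$ and $E\in[0,1]$, and set
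\[
\delta=\frac\gamma{40d},\qquad m=\frac1{1+E},\qquad D=R-m,\qquad D_B=R_B-m .
\]
For a box $B$ of size $L$, let $W(B)=W_{\gamma,E}(B)$ be the least nonnegative number such that
\begin{equation}\label{e:W}
\|f\|_{1,B}\le L^{d+\gamma}\big(\|D_Bf\|_{\infty,2B}+L^{-r}\|f\|_B\big)+W(B)\|f\|_{2,2B},\qquad f\in\cX .
\end{equation}
We call $B$ \emph{good} (or $\gamma$-good) if $W(B)=0$, and \emph{bad} otherwise. By the Cauchy--Schwarz inequality, $W(B)\le CL^{d/2}$. Since $\cX$ is separable, $W(B)$ is measurable, and it depends only on the restriction of $V$ to $3B$.

Lemma \ref{l:ker}(2) gives $\|(D-D_B)f\|_{\infty,2B}\le CL^{-r}\|f\|_B$. So $D$ and $D_B$ can be interchanged in the bracket in \eqref{e:W} at the cost of a constant factor. We will do so without comment. In particular, for a box $b$ of size $\ell$,
\begin{equation}\label{e:box}
\|f\|_{1,b}\le C\ell^{d+\gamma}\|Df\|_{\infty,2b}+C\ell^{\gamma-\alpha}\|f\|_b+W(b)\|f\|_{2,2b}.
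\end{equation}
Let $\cG_\ell$ be the family of boxes of size $\ell$ with centres in $\ell\Z^d$, and let $w_B(b)$ be the value of $w_B$ at the centre of $b$. For $\ell\le L$, \eqref{e:conv} gives $\sum_{b\in\cG_\ell}w_B(b)\|f\|_b\le C\|f\|_B$. Multiply \eqref{e:box} by $w_B(b)$ and sum. For large $\ell$ the middle term is absorbed, and we get
\begin{equation}\label{e:sum}
\|f\|_B\le C\sum_{b\in\cG_\ell}w_B(b)\big(\ell^{d+\gamma}\|Df\|_{\infty,2b}+W(b)\|f\|_{2,2b}\big),\qquad f\in\cX .
\end{equation}

In the rest of this section $B=B(z,L)$, the size $L$ is large, $\ell=\lfloor L^{1-\delta}\rfloor$, and $b$ ranges over $\cG_\ell$.

\begin{lemma}\label{l:scale}
Fix $c>0$. Let $A\subset A'\subset2B$, where $A'$ contains the $cL$-neighbourhood of $A$ for the norm $|\cdot|_\infty$. Then for $f\in\cX$,
\[
\|f\|_{1,A}\le CL^d\ell^\gamma\big(\|Df\|_{\infty,A'}+L^{-r}\|f\|_B\big)+C\sum_{2b\subset A'}W(b)\|f\|_{2,2b}.
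\]
In particular, $W(B)\le C\sum_{2b\subset2B}W(b)$.
\end{lemma}

\begin{proof}
Let $n=\lceil4r/\alpha\rceil$, and let $A_k$ be the $(kcL/n)$-neighbourhood of $A$. For $k<n$, sum \eqref{e:box} over the at most $C(L/\ell)^d$ boxes that meet $A_k$. The sum of their weights $w_b(x)$ is bounded. For $x\notin A_{k+1}$ it is at most $C(L/\ell)^{d-r}w_B(x)$. Hence
\[
\|f\|_{1,A_k}\le\Sigma+C\ell^{\gamma-\alpha}\|f\|_{1,A_{k+1}},
\]
where $\Sigma$ has the form of the asserted bound. Iterate, and use $\|f\|_{1,A_n}\le C\|f\|_B$ and $\ell^{(\gamma-\alpha)n}\le L^{-r}$. For the last claim take $A=B$ and $A'=2B$, and note that $C\ell^\gamma\le L^\gamma$ for large $L$.
\end{proof}

Multiplying an approximate solution by a cut-off function creates an error that is too large for our purposes. The next lemma removes that error.

\begin{lemma}\label{l:cut}
Let $x_0\in\Z^d$ with $|x_0-z|_\infty\le5L/4$, and put
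\[
K=\{|x-x_0|_\infty<L/8\},\qquad S=\{L/8\le|x-x_0|_\infty\le3L/8\}.
\]
Assume that every $b$ with $2b\subset S$ is good. Let $f\in\cX$ and $\rho=\|Df\|_{\infty,S}+L^{-r}\|f\|_B$. Then there is a function $F$, equal to $f$ on $K$ and to zero outside $K\cup S$, such that
\[
\|F\|_1\le CL^r\rho,\qquad \|DF-\I_KDf\|_B^*\le C\rho .
\]
\end{lemma}

\begin{proof}
Let $n=\lceil2r/\alpha\rceil$ and $S_k=\{x:\big||x-x_0|_\infty-L/4\big|\le kL/(16n)\}$, so that $S_{2n}=S$. For $k<2n$, Lemma \ref{l:scale} gives
\begin{equation}\label{e:shell}
\|g\|_{1,S_k}\le\Theta\big(\|Dg\|_{\infty,S_{k+1}}+L^{-r}\|g\|_B\big),\qquad g\in\cX,
\end{equation}
with $\Theta=CL^{d+\alpha/2}$. Put $\kappa=\Theta L^{-r}=CL^{-\alpha/2}$.

We need the dual statement. If $h\in L^2$ is supported in $S_k$, there is $v$ supported in $S_{k+1}$ such that
\begin{equation}\label{e:dual}
\|v\|_1\le\Theta\|h\|_\infty,\qquad \|h-Dv\|_\infty\le\kappa\|h\|_\infty .
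\end{equation}
Indeed, by \eqref{e:shell}, the functional $(\I_{S_{k+1}}Dg,g)\mapsto\langle h,g\rangle$ has norm at most $\Theta\|h\|_\infty$ for the norm $\|\cdot\|_{\infty,S_{k+1}}+L^{-r}\|\cdot\|_B$. By the Hahn--Banach theorem, $\langle h,g\rangle=\langle v,Dg\rangle+\langle e,g\rangle$ with $\|v\|_1\le\Theta\|h\|_\infty$ and $\|e\|_B^*\le\kappa\|h\|_\infty$. Since $D$ is symmetric, $e=h-Dv$.

Now set
\[
\Phi(F)=\|DF-\I_KDf\|_\infty+L^{-r}\|F\|_1,\qquad F_0=\I_{\{|x-x_0|_\infty\le L/4\}}f .
\]
Then $\|F_0\|_1+\Phi(F_0)\le CL^r\rho$. Outside $S_1$ we have $[DF_0-\I_KDf]\le C\rho$ by Lemma \ref{l:ker}(1), because $DF_0=Df-R(f-F_0)$ on the inner side of $S_1$ and $DF_0=RF_0$ on the outer side.

Suppose that $F-F_0$ is supported in $S_k$, where $k\le2n-2$. By \eqref{e:shell},
\[
L^{-r}\|F-F_0\|_1\le L^{-r}\big(\|F_0\|_1+\|F\|_{1,S_k}\big)\le C\rho+\kappa\Phi(F).
\]
Outside $S_{k+1}$ we have $D(F-F_0)=R(F-F_0)$, and therefore $[DF-\I_KDf]\le C\rho+C\kappa\Phi(F)$ there. Apply \eqref{e:dual} to $h=\I_{S_{k+1}}DF$. The function $F'=F-v$ differs from $F_0$ only in $S_{k+2}$ and satisfies
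\[
\Phi(F')\le C\rho+C\kappa\Phi(F).
\]
Since $\kappa^nL^r\le C$, after $n$ such steps we reach a function $F$ with $\Phi(F)\le C\rho$. Finally, outside $3B$ we have $[DF]=[RF]\le CL^{-r}\|F\|_1w_B$.
\end{proof}

\begin{lemma}\label{l:solve}
Assume that $2^kB$ is good for every $k\ge0$, and let $0\le\beta<\alpha-\gamma$. Then $D$ is injective on $\cX$. If $\|e\|_B^*<\infty$, the equation $Df=e$ has a solution $f=D^{-1}e\in\cX$, and
\[
\sum_x(1+|x-z|/L)^\beta[f](x)\le CL^{d+\gamma}\|e\|_B^* .
\]
\end{lemma}

\begin{proof}
For $g\in\cX$ we have $\|g\|_B\le C\sum_k2^{-kr}\|g\|_{1,2^kB}$ and $\|g\|_{2^kB}\le2^{kr}\|g\|_B$. Apply \eqref{e:box} to each box $2^kB$. The middle terms add up to at most $CL^{\gamma-\alpha}\|g\|_B$ and are absorbed. Hence
\[
\|g\|_B\le CL^{d+\gamma}\sum_k2^{k(\gamma-\alpha)}\|Dg\|_{\infty,2^{k+1}B}\le CL^{d+\gamma}\sup_x\frac{[Dg](x)}{(1+|x-z|/L)^{\beta}} .
\]
This proves injectivity. For $g\in L_c^2$, the function $Dg$ lies in the weighted $c_0$ space defined by the last norm, and $|\langle e,g\rangle|\le\|e\|_B^*\|g\|_B$. Extend the functional $Dg\mapsto\langle e,g\rangle$ to that space. The extension is represented by the required $f$.
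\end{proof}

\section{Estimates at a fixed energy}\label{s:4}

Assume {\bf(H)}. Let $\pi_\gamma(L,E)$ be the probability that a box of size $L$ is bad. We will prove by induction on $L$ that
\begin{equation}\label{e:P}
\pi_\gamma(L,E)\le L^{-3\gamma/4}.
\end{equation}
For large $\ell$, boxes of size $\ell$ whose centres are pairwise more than $7\ell$ apart in the norm $|\cdot|_\infty$ have independent values of $W$. We call such boxes \emph{separated}.

\begin{lemma}\label{l:init}
For all large $L$, \eqref{e:P} holds whenever $0\le E\le L^{-r}$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\gamma/5$ and $n=\lceil L^{2\varepsilon}\rceil$. By Lemma \ref{l:lif}, it suffices to show that $B$ is good when $H_B\ge L^{-\varepsilon}$. In that case $\|R_B^n\|\le L^{-r}$ for large $L$, so $\|R_B^nf\|_\infty\le CL^{-r}\|f\|_B$.

Let $g=(1-R_B)f$, and let $\rho$ be the bracket in \eqref{e:W}. Since $1-m\le L^{-r}$, we have $\|g\|_{\infty,2B}+L^{-r}\|g\|_B\le C\rho$. Lemma \ref{l:ker}(1) then gives $\|R_B^kg\|_{\infty,B}\le Cn\rho$ for $k<n$. From $f=\sum_{k<n}R_B^kg+R_B^nf$ we obtain
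\[
\|f\|_{1,B}\le CL^dn^2\rho\le L^{d+\gamma}\rho. \qedhere
\]
\end{proof}

Bad boxes are not very rare. The next lemma shows that large values of $W$ are.

\begin{lemma}\label{l:sparse}
For $\varepsilon,p>0$ there are $\tau\in(0,1)$ and $L_*$ with the following property. If $L\ge L_*$ and \eqref{e:P} holds at the energy $E$ for all sizes in $[L^\tau,L)$, then $\Pp(W(B)>L^\varepsilon)\le L^{-p}$ for boxes $B$ of size $L$.
\end{lemma}

\begin{proof}
Put $\ell_0=L$ and $\ell_{k+1}=\lfloor\ell_k^{1-\delta}\rfloor$. Choose $n$ with $(1-\delta)^nd\le\varepsilon$, and let $\tau=(1-\delta)^n/2$.

Consider a box $B'$ of size $\ell_k$, $k<n$. If $2B'$ contains more than $C_dN$ bad boxes of $\cG_{\ell_{k+1}}$, then it contains $N$ separated ones. The probability of this is at most
\[
\big(C\ell_k^{d\delta}\ell_{k+1}^{-3\gamma/4}\big)^N\le L^{-\tau N\gamma/2}.
\]
There are at most $CnL^d$ such boxes $B'$ with centre in $2B$. Fix $N$ so large that the union of these events has probability at most $L^{-p}$. Outside the union, $n$ applications of the last claim of Lemma \ref{l:scale} give $W(B)\le C(CN)^n\ell_n^{d/2}\le L^\varepsilon$.
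\end{proof}

\begin{lemma}\label{l:step}
Let $\gamma'=\gamma(1-\delta/2)$. There are $\tau\in(0,1)$ and $L_*$ with the following property. If $L\ge L_*$, $E\le\bar E/2$ and \eqref{e:P} holds at the energy $E$ for all sizes in $[L^\tau,L)$, then $\pi_{\gamma'}(L,E)\le L^{-3\gamma/4}$.
\end{lemma}

\begin{proof}
Let $B=B(z,L)$, $\ell=\lfloor L^{1-\delta}\rfloor$ and $\eta=L^{-r}$. Below, $b$ ranges over $\cG_\ell$ and $W=W_{\gamma,E}$. By Lemma \ref{l:sparse} we may assume that $\Pp(W(b)>L^\delta)\le\ell^{-4r}$.

\smallskip\noindent{\bf Step 1: the exceptional events.} For a finite set $A$, put
\[
Y(A)=\big\|\I_A|D+i\eta|^{-1}\I_A\big\|\le\eta^{-1}.
\]
We have $|D|\ge c$ on $\cH^\perp$ and on $\Ran P_{(\bar E,\infty)}$. Bounding the norm of the remaining part by its trace, we get
\[
Y(A)\le C+C\sum_{x\in A}\int_{[0,\bar E]}\frac{\sigma_x(d\lambda)}{|\lambda-E|+\eta}.
\]
By (H2) with $\theta=1-\delta/r$, it follows that $\Ee Y(A)\le C|A|L^\delta$. Let
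\[
Z=\sum_bw_B(b)W(b)\big(Y(2b)+Y(2B)\big).
\]
Distinguishing the cases $W(b)\le L^\delta$ and $W(b)>L^\delta$, we find
\[
\Ee Z\le CL^{d\delta}\big(L^{d+2\delta}+\ell^{d/2-4r}L^r\big)\le CL^{d+(d+2)\delta}.
\]
We discard three events:
\begin{itemize}
\item $Z>\ell^{d+\gamma}$, which has probability at most $CL^{-\gamma+5d\delta}=CL^{-7\gamma/8}$;
\item $2B$ contains two separated bad boxes, which has probability at most $CL^{2d\delta}\ell^{-3\gamma/2}$;
\item $W(b)>L^\delta$ for some $b\subset2B$, which has probability at most $CL^{d\delta}\ell^{-4r}$.
\end{itemize}
For large $L$ their union has probability at most $L^{-3\gamma/4}$.

\smallskip\noindent{\bf Step 2: outside these events $B$ is $\gamma'$-good.} Let $f\in\cX$ and $\rho=\|Df\|_{\infty,2B}+L^{-r}\|f\|_B$. Since $C\ell^\gamma\le L^{\gamma'}$ for large $L$, it is enough to show that
\begin{equation}\label{e:goal}
\|f\|_{1,B}\le CL^d\ell^\gamma\rho .
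\end{equation}
Apply Lemma \ref{l:scale} with $A=B$ and $A'=\{|x-z|_\infty\le9L/8\}$. If no bad box has $2b\subset A'$, this gives \eqref{e:goal}.

Otherwise, let $x_0$ be the centre of such a box. Every bad $b\subset2B$ then has $2b\subset K_0:=B(x_0,9\ell)$. There are boundedly many of them, so
\begin{equation}\label{e:core}
\|f\|_{1,B}\le CL^d\ell^\gamma\rho+CL^\delta\|f\|_{2,K_0}.
\end{equation}
Lemma \ref{l:cut} applies with this $x_0$. It provides $F\in L^2_c$ with $F=f$ on $K_0$ and $\|(D+i\eta)F\|_B^*\le C\rho$. Choose a unit vector $\phi\in L^2(K_0)$ with $\langle\phi,f\rangle=\|f\|_{2,K_0}$, and let $v=(D+i\eta)^{-1}\phi$. Then
\[
\|f\|_{2,K_0}=\langle v,(D+i\eta)F\rangle\le C\rho\|v\|_B .
\]
To estimate $\|v\|_B$, use \eqref{e:sum} with $Dv=\phi-i\eta v$. The polar decomposition of $(D+i\eta)^{-1}$ gives $\|v\|_{2,2b}\le Y(2b)^{1/2}Y(2B)^{1/2}$. Therefore
\[
\|v\|_B\le C\ell^{d+\gamma}+C\ell^{d+\gamma}\eta\|v\|_B+CZ .
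\]
The middle term is absorbed, and so $\|f\|_{2,K_0}\le C\ell^{d+\gamma}\rho$. Since $L^\delta\ell^d\le L^d$, \eqref{e:core} implies \eqref{e:goal}.
\end{proof}

We collect the results of this section.

\begin{proposition}\label{p:msa}
There are $E_0\in(0,\bar E/2]$ and a sequence $\Gamma=\{\gamma_n\}$, decreasing from $\gamma_0=\alpha/2$ to $0$, with the following property. For $\gamma\in\Gamma$ and $\varepsilon,p>0$, for all large $L$ and all $E\in[0,E_0]$,
\[
\pi_\gamma(L,E)\le L^{-3\gamma/4},\qquad \Pp\big(W_{\gamma,E}(B(0,L))>L^\varepsilon\big)\le L^{-p}.
\]
\end{proposition}

\begin{proof}
Take $\tau,L_*$ from Lemma \ref{l:step} for $\gamma_0$. Choose $L_1\ge L_*$ so large that Lemma \ref{l:init} applies to all $L\ge L_1^\tau$, and put $E_0=L_1^{-r}\wedge\bar E/2$. Then \eqref{e:P} holds for $L\in[L_1^\tau,L_1]$ and $E\le E_0$. A $\gamma'$-good box is $\gamma$-good, so Lemma \ref{l:step} extends \eqref{e:P} to all larger $L$.

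Now let $\gamma_{n+1}=\gamma_n'=\gamma_n-\gamma_n^2/(80d)$. By Lemma \ref{l:step}, if \eqref{e:P} holds for $\gamma_n$ at all large sizes, then the same is true for $\gamma_{n+1}$. The second bound follows from Lemma \ref{l:sparse}.
\end{proof}

\section{Verification of Assumption (H) for Poissonian potentials}\label{s:5}

In this section $u$ and $V$ are as in Theorem \ref{t:poisson}, $u$ vanishes outside the ball of radius $a_0$ about the origin, and functions are real. For real $L\ge1$, let $H_L(\omega)$ have the potential $V$ in $(-L,L)^d$ and $+\infty$ elsewhere. Denote its eigenvalues, in increasing order, by $\lambda_k(L,\omega)$.

The idea is that dilating $\omega$ lowers all small eigenvalues at a definite rate, while it changes the law of $\omega$ only through the intensity.

\begin{lemma}\label{l:dil}
There are $E_1\in(0,1)$ and $c,t_0>0$ such that, for every locally finite $\omega$, all $L,k$ and $0\le t\le t_0$,
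\[
\lambda_k(L,\omega)\le E_1\quad\Longrightarrow\quad\lambda_k(e^tL,e^t\omega)\le e^{-ct}\lambda_k(L,\omega).
\]
\end{lemma}

\begin{proof}
After a unitary dilation, the form of $H_{e^tL}(e^t\omega)$ becomes
\[
e^{-\alpha t}\cE(f)+\int\sum_{y\in\omega}u(e^t(x-y))f(x)^2\,dx\ \le\ \fh_t[f]:=e^{-\alpha t}\cE(f)+\int Vf^2
\]
on functions that vanish outside $(-L,L)^d$.

Let $\chi(x)=1\wedge(a_0+1-\operatorname{dist}(x,\omega))_+$ and $O=\{\chi>0\}$. The function $\chi$ is $1$-Lipschitz and equals $1$ wherever $V>0$. There is $M\ge1$, independent of $\omega$, such that
\[
\int_Of^2\le M\fh[f],\qquad \cE(\chi f)\le M\fh[f].
\]
For the first bound, enlarge each unit cube that meets $O$ to a concentric cube of fixed side containing the support of some $u(\cdot-y)$, $y\in\omega$. Then add up \eqref{e:poinc}. For the second, take $\chi(x)\ge\chi(y)$ and write
\[
\chi(x)f(x)-\chi(y)f(y)=\chi(y)(f(x)-f(y))+f(x)(\chi(x)-\chi(y)).
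\]
The last term vanishes unless $x\in O$, so the first bound applies.

Put $s=\alpha t/(8M)$ and $g=(1-s\chi)f$. For small $t$,
\[
\cE(g)\le\cE(f)+2s\sqrt{M\cE(f)\fh[f]}+s^2M\fh[f]\le(1+4Ms)\cE(f)+\tfrac s2\fh[f].
\]
Also $e^{-\alpha t}(1+4Ms)\le1-s$ and $\int Vg^2\le(1-s)\int Vf^2$. Hence $\fh_t[g]\le(1-s/2)\fh[f]$.

If $\fh[f]\le E_1\|f\|_{L^2}^2$ with $E_1=1/(8M)$, then
\[
\|g\|_{L^2}^2\ge\|f\|_{L^2}^2-2sM\fh[f]\ge(1-s/4)\|f\|_{L^2}^2 .
\]
So the injective map $f\mapsto g$ multiplies the Rayleigh quotient by at most $1-s/4$. Apply the min-max principle to the span of the first $k$ eigenfunctions.
\end{proof}

Next we bound the effect of one additional point. Estimating spectral shifts by singular values is an idea from \cite{CHN,HKNSV}. We denote the Schatten classes by $\fS_p$, $0<p\le\infty$.

\begin{lemma}\label{l:shift}
Let $\varphi:[0,\infty)\to[0,1]$ be non-increasing, $\eta^{-1}$-Lipschitz and zero on $[1,\infty)$. For every $\kappa\in(0,1)$, uniformly in $L$, $\omega$ and $y$,
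\[
\tr\varphi(H_L(\omega))-\tr\varphi(H_L(\omega\cup\{y\}))\le C_\kappa\eta^{-\kappa}.
\]
\end{lemma}

\begin{proof}
Write $H=H_L(\omega)$ and $H'=H_L(\omega\cup\{y\})$. Let $P$ be the spectral projection of $H$ for $[0,1]$; it has finite rank.

\smallskip\noindent{\bf Step 1.} We claim that for $\chi\in C_c^\infty$ and $p>0$, the operator $(H+1)^{1/2}\chi P$ is bounded in $\fS_p$, uniformly in the potential and in translations of $\chi$.

Let $\chi_1\in C_c^\infty$ equal $1$ near the support of $\chi$. Let $N$ be the operator with kernel $\frac12(\chi(x)-\chi(x'))^2j(x-x')$. It is bounded by Schur's test. For $f\in\Ran P$, expanding the form gives
\[
\fh[\chi f]=\langle\chi^2f,Hf\rangle+\langle f,Nf\rangle .
\]
We have $(1-\chi_1)N(1-\chi_1)=0$. The operator $\chi_1N(1-\chi_1)$ has the kernel $\frac12\chi(x)^2j(x-x')(1-\chi_1(x'))$. It maps $L^2$ boundedly into every Sobolev space of functions supported in a fixed ball, so it belongs to every $\fS_p$. Consequently, a bound for $\chi_1P$ in $\fS_p$ gives a bound for $P\chi(H+1)\chi P$ in $\fS_{p/2}$, that is, for $(H+1)^{1/2}\chi P$ in $\fS_p$.

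Fix $p_0>2\vee(2d/\alpha)$. The operator $\chi_1((-\Delta)^{\alpha/2}+1)^{-1/2}$ is in $\fS_{p_0}$ by \cite[Theorem 4.1]{Si2}. Since $\cE\le\fh$, the operator $\chi_1(H+1)^{-1/2}$ is bounded in $\fS_{p_0}$ as well. Hence
\[
\chi P=\chi_1(H+1)^{-1/2}\cdot(H+1)^{1/2}\chi P
\]
is bounded in $\fS_{p'}$, where $1/p'=1/p+1/p_0$. Starting from $p=\infty$ and iterating with nested cut-off functions proves the claim.

\smallskip\noindent{\bf Step 2.} Choose $0\le\chi\le1$ equal to $1$ on the support of $u(\cdot-y)$. For $f\in\Ran P$, the forms of $H$ and $H'$ agree on $g=(1-\chi)f$. Moreover,
\[
\fh[g]=\fh[f]+\langle f,F_1f\rangle,\qquad \|g\|_{L^2}^2=\|f\|_{L^2}^2-\langle f,F_2f\rangle,
\]
where $F_1=P\chi H\chi P-HP\chi P-P\chi PH$ and $F_2=P(2\chi-\chi^2)P\ge0$. By Step 1, $F=|F_1|+F_2$ satisfies $\tr F^\kappa\le C_\kappa$. For $0<\lambda\le1$,
\[
\fh[g]-\lambda\|g\|_{L^2}^2\le\langle f,(H+F-\lambda)f\rangle .
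\]
So $H'$ has at least as many eigenvalues below $\lambda$ as the matrix $H+F$ on $\Ran P$. Therefore $\tr\varphi(H')\ge\tr_{\Ran P}\varphi(H+F)$.

Add the rank-one spectral components of $F$ to $H$ one at a time. A component of norm $s$ lowers $\tr\varphi$ by at most $1$, by interlacing. It also lowers it by at most $s/\eta$, because the eigenvalues increase by a total of $s$. The sum of these losses is at most $\eta^{-\kappa}\tr F^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poisson}]
Condition (H1) is clear. Almost surely $V$ vanishes on arbitrarily large balls. Placing Weyl sequences of $(-\Delta)^{\alpha/2}$ in them shows that the spectrum is $[0,\infty)$.

By \eqref{e:HS} and stationarity, for every $t>0$,
\[
(2L)^{-d}\,\Ee\|e^{-tH_L}\|_{\HS}^2\longrightarrow\int e^{-2t\lambda}\,\cN(d\lambda)\qquad\text{as }L\to\infty .
\]
The continuity theorem for Laplace transforms gives $(2L)^{-d}\Ee\tr\varphi(H_L)\to\int\varphi\,d\cN$ for $\varphi\in C_c[0,\infty)$.

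Fix $\kappa\in(0,1/2)$. Let $\eta$ be small and $\eta^\kappa\le E\le E_1/2$. Let $\varphi$ equal $1$ on $[0,E-\eta]$, vanish on $[E,\infty)$, and be linear in between. Define $t$ by $ct=4\eta/E$, with $c$ from Lemma \ref{l:dil}, and put $\varphi_t(\lambda)=\varphi(e^{-ct}\lambda)$. Then $t\le C\eta^{1-\kappa}$, the function $\varphi_t$ vanishes on $[E_1,\infty)$, and $\varphi_t-\varphi\ge\I_{[E,E+\eta]}$. Lemma \ref{l:dil} gives
\[
\tr\varphi_t(H_L(\omega))\le\tr\varphi(H_{e^tL}(e^t\omega)).
\]
The process $e^t\omega$ is Poisson with intensity $e^{-dt}\nu$. We restore the intensity $\nu$ by adding an independent Poisson process. The expected number of added points within distance $a_0$ of the cube is at most $CtL^d$. By Lemma \ref{l:shift},
\[
\Ee\tr\varphi_t(H_L)\le\Ee\tr\varphi(H_{e^tL})+CtL^d\eta^{-\kappa}.
\]
Divide by $(2L)^d$ and let $L\to\infty$. We obtain $\int\varphi_t\,d\cN\le e^{dt}\int\varphi\,d\cN+Ct\eta^{-\kappa}$, and hence
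\[
\cN([E,E+\eta])\le C\eta^{1-2\kappa}.
\]
For $E\le\eta^\kappa$ the same bound follows from Lemma \ref{l:lif}. This proves (H2) with $\bar E=E_1/2$.
\end{proof}

\section{Proofs of main results}\label{s:6}

We take $E_0$ and $\Gamma$ from Proposition \ref{p:msa}.

\begin{proof}[Proof of Theorem \ref{t:green}]
(1) By the Borel--Cantelli lemma, almost surely, for each $\gamma\in\Gamma$ the boxes $B(0,2^k)$ are $\gamma$-good for all large $k$. By Lemma \ref{l:solve}, $D$ is injective on $\cX$, so $E$ is not an eigenvalue. Moreover, for $\phi\in L_c^2$ the function $f=D^{-1}\phi$ satisfies $\sum_x(1+|x|)^\beta[f](x)<\infty$ for all $\beta<\alpha$. Define
\begin{equation}\label{e:G}
G_E\phi=-mRf=-m\phi-m^2f .
\end{equation}
This function has the stated moments and lies in the domain of $H$, and $(H-E)G_E\phi$ is the projection of $\phi$ onto $\cH$. Since $E$ is not an eigenvalue, the spectral theorem gives $(H-E-i\eta)^{-1}\phi\to G_E\phi$.

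By Lemma \ref{l:solve}, the functional $\phi\mapsto\int G_E\phi$ is bounded on $L^2(A)$ for every bounded set $A$. It therefore defines $U_E\in L^2_{\rm loc}$, which commutes with lattice translations of $V$.

To see that $U_E\ne0$, take $g\in L^2_c$ and $B=B(0,L)$ with $L=2^k\to\infty$. We have $\|\I_{B^c}Dg\|_B^*=O(L^{-r})$, so Lemma \ref{l:solve} gives $\|D^{-1}\I_BDg-g\|_1\to0$. Thus
\[
\langle U_E,\I_BDg\rangle\longrightarrow-m\int Rg .
\]
If $U_E=0$, then $Rg=0$ for all nonnegative $g\in L_c^2$, and so $\cH=\{0\}$.

\smallskip
(2) Take $\gamma=\alpha/2$. Choose $\varepsilon>0$ with $(1-\varepsilon)(r+\alpha/2)>r$, and put
\[
L=\lfloor|z|^{1-\varepsilon}\rfloor,\qquad \ell=\lfloor L^{1-\delta}\rfloor,\qquad B=B(0,L),\qquad B'=B(z,L).
\]
By Proposition \ref{p:msa}, with probability tending to one, all the boxes $2^kB$ and $2^kB'$ are good, and so are all boxes of $\cG_\ell$ contained in $2B\cup2B'$. We work on this event.

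Let $f=D^{-1}\phi$, $f'=D^{-1}\phi'_z$, $M=\|f\|_1$ and $M'=\|f'\|_1$. The laws of $M$ and $M'$ do not depend on $z$. Apply Lemma \ref{l:cut} to $f$ with $x_0=0$, and to $f'$ with $x_0=z$. We obtain $F$ supported in $B$ and $F'$ supported in $B'$ such that
\[
DF=\phi+e,\quad DF'=\phi'_z+e',\qquad \|e\|_B^*\le CL^{-r}M,\quad\|e'\|_{B'}^*\le CL^{-r}M'.
\]
By Lemma \ref{l:solve},
\begin{equation}\label{e:close}
\|F-f\|_1\le CL^{-\alpha/2}M,\qquad\|F'-f'\|_1\le CL^{-\alpha/2}M'.
\end{equation}
For large $|z|$ the boxes $B$ and $B'$ are disjoint and contain the supports of $\phi$ and $\phi_z'$, respectively. Hence
\[
-\langle f,\phi_z'\rangle=\langle F-f,DF'-e'\rangle=\langle e,F'\rangle-\langle F-f,e'\rangle=\langle RF,F'\rangle-\langle F-f,e'\rangle .
\]
The last term is at most $CL^{-r-\alpha/2}MM'=o(|z|^{-r})MM'$ in absolute value. By \eqref{e:G}, Lemma \ref{l:jump} and \eqref{e:close},
\[
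\langle G_E\phi,\phi_z'\rangle=-m^2\langle f,\phi'_z\rangle=j(z)\Big(m^2\int Rf\int Rf'+o(1)MM'\Big).
\]
Since $-m\int Rf=\langle U_E,\phi\rangle$ and $-m\int Rf'=\langle U_E,\phi_z'\rangle$, this proves \eqref{e:main}.

Finally, $\langle U_E,\phi\rangle$ and $\langle U_E,\phi'\rangle$ are limits in probability of functions of $V$ restricted to bounded sets. By (H1), the two factors in \eqref{e:main} are therefore asymptotically independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loc}]
Fix $\gamma\in\Gamma$ and $0<\beta<\alpha-\gamma$.

\smallskip\noindent{\bf Step 1: the box inequality for spectral measures.} Let $b$ be a box of size $\ell$, and let $\eta=\ell^{-d-5\gamma/4}$. For $E\in I$ and a Borel set $J\subset I\cap[E-\eta,E+\eta]$, put $a(x)=\sigma_x(J)^{1/2}$. We claim that
\begin{equation}\label{e:a}
\|a\|_{1,b}\le C\ell^{-\gamma/4}\|a\|_{1,2b}+C\ell^{\gamma-\alpha}\|a\|_b+CW_{\gamma,E}(b)\|a\|_{2,2b}.
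\end{equation}
Let $(e_n)$ be an orthonormal basis of $\Ran P_J$, and let $f=\sum_{n\le N}\pm e_n$ with independent random signs. The mean of $[f](x)^2$ increases to $a(x)^2$ as $N$ grows. The mean of $[Df](x)^2$ is at most $\|\I_xDP_J\|_{\HS}^2\le\eta^2a(x)^2$. By the Khintchine--Kahane inequality, the first moment of $[f](x)$ is comparable to the square root of its second moment. Averaging \eqref{e:box} over the signs and letting $N\to\infty$ proves \eqref{e:a}.

\smallskip\noindent{\bf Step 2: resonant energies carry little spectral weight.} For large $k$, put $\ell=2^{k-4}$ and $B=B(0,\ell)$, and let $\eta$ be as above. Partition $I$ into the intervals $J_i=I\cap[i\eta,(i+1)\eta)$. Let $\mathcal B$ consist of the boxes of $\cG_\ell$ whose centres $y$ satisfy $15\ell\le|y|_\infty\le33\ell$. Let $\Xi$ be the union of those $J_i$ for which some box of $\mathcal B$ is bad at the energy $i\eta$. We show that
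\begin{equation}\label{e:Xi}
\Ee\sum_{x\in B}\sigma_x(\Xi)\le C\ell^{d-\gamma/8}.
\end{equation}
Put
\[
a_i(x)=\sigma_x(J_i)^{1/2},\qquad n_i^2=\sum_xw_B(x)a_i(x)^2,\qquad M^2=\max_i\sum_{b\in\cG_\ell}w_B(b)W_{\gamma,i\eta}(b)^2 .
\]
Sum \eqref{e:a} with the weights $w_B(b)$, as in \eqref{e:sum}. The first two terms are absorbed, and the Cauchy--Schwarz inequality gives $\|a_i\|_B\le CMn_i$. Since $a_i\le C$, we have $n_i^2\le C\|a_i\|_B$. Hence $n_i\le CM$ for every $i$.

If $B$ is good at the energy $i\eta$, then \eqref{e:a} gives the better bound
\[
\|a_i\|_{2,B}\le C\ell^{-\gamma/4}\|a_i\|_B\le C\ell^{-\gamma/4}Mn_i .
\]
Moreover, $\sum_in_i^2\le C\ell^d$. Therefore
\[
\sum_{x\in B}\sigma_x(\Xi)\le CM^2(\ell^{d-\gamma/2}+N),
\]
where $N$ is the number of indices $i$ for which both $B$ and some box of $\mathcal B$ are bad. These boxes are separated from $B$, so
\[
\Ee N\le C\eta^{-1}\ell^{-3\gamma/2}=C\ell^{d-\gamma/4}.
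\]
By Proposition \ref{p:msa}, the bound $W\le C\ell^{d/2}$ and Markov's inequality, $\Pp(M^2>\ell^{\gamma/8})\le C\ell^{-1}$. On that event we use the trivial bound $C\ell^d$. This proves \eqref{e:Xi}.

By \eqref{e:Xi}, some deterministic $x_k\in B$ satisfies $\Ee\sigma_{x_k}(\Xi)\le C\ell^{-\gamma/8}$. Let $\mathcal B_k$ be the translate of $\mathcal B$ by $-x_k$, and define $\Xi_k$ from $\mathcal B_k$ in the same way as $\Xi$. By stationarity, the sets $\Sigma_n=I\setminus\bigcup_{k\ge n}\Xi_k$ satisfy
\begin{equation}\label{e:Sigma}
\Ee\,\sigma_0(I\setminus\Sigma_n)\le C2^{-n\gamma/8}.
\end{equation}
Let $A_k=\{2^k\le|x|_\infty<2^{k+1}\}$ for $k\ge1$, and $A_0=\{|x|_\infty<2\}$. The family $\mathcal B_k$ has boundedly many members and covers $A_k$. Each of its members satisfies $2b\subset A_{k-1}\cup A_k\cup A_{k+1}$.

\smallskip\noindent{\bf Step 3: decay on $\Sigma_n$.} On $I$, let $\sigma=\sum_x(1+|x|)^{-r}\sigma_x$ and $a_\lambda(x)^2=\frac{d\sigma_x}{d\sigma}(\lambda)$. For $\sigma$-almost every $\lambda$,
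\[
\big(\sigma_x(J)/\sigma(J)\big)^{1/2}\longrightarrow a_\lambda(x)
\]
along the dyadic intervals $J$ shrinking to $\lambda$. Both sides are unit vectors in $\ell^2((1+|x|)^{-r})$. So the convergence holds in that space, and hence in each norm $\|\cdot\|_b$. Thus $a_\lambda$ satisfies \eqref{e:a} with $E=i\eta$ whenever $\lambda\in J_i$.

Take such a $\lambda$ in $\Sigma_n$, and put $s_k=\|a_\lambda\|_{1,A_k}$. For $k\ge n$, summing \eqref{e:a} over $\mathcal B_k$ gives
\[
s_k\le C2^{-k\gamma/4}(s_{k-1}+s_k+s_{k+1})+C2^{k(\gamma-\alpha)}\sum_l\big(1\wedge2^{(k-l)r}\big)s_l .
\]
Multiply by $c_k=2^{k\beta}\wedge N2^{-kr}$, where $N\ge1$, and sum over $k\ge n$. The series $\sum_kc_ks_k$ converges. The weights satisfy
\[
c_k\le Cc_{k\pm1},\qquad c_k\big(1\wedge2^{(k-l)r}\big)\le2^{k\beta}c_l .
\]
Since $\beta+\gamma<\alpha$, for $n$ larger than a deterministic constant we obtain $\sum_{k\ge n}c_ks_k\le\frac12\sum_kc_ks_k$. Absorbing and letting $N\to\infty$, we arrive at
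\begin{equation}\label{e:decay}
\sum_x(1+|x|)^\beta a_\lambda(x)\le C2^{n(\beta+d/2)}\|a_\lambda\|_{2,B(0,2^n)} .
\end{equation}
Square this, integrate over $\Sigma_n$ with respect to $\sigma$, and use $\sigma_x(I)\le C$. We get
\begin{equation}\label{e:trace}
\sum_x(1+|x|)^{2\beta}\sigma_x(\Sigma_n)\le C2^{2n(\beta+d)} .
\end{equation}

\smallskip\noindent{\bf Step 4: conclusion.} By \eqref{e:trace}, the projection $P_{\Sigma_n}$ has finite trace, and so finite rank. By \eqref{e:Sigma}, almost surely $\sigma_0|_I$ is carried by $\bigcup_n\Sigma_n$. It is therefore purely atomic, and its atoms are eigenvalues of finite multiplicity. A normalized eigenfunction $\psi$ for such an atom $\lambda$ satisfies
\[
[\psi](x)\le\sigma_x(\{\lambda\})^{1/2}=\sigma(\{\lambda\})^{1/2}a_\lambda(x).
\]
So \eqref{e:decay} gives $\int(1+|x|)^\beta|\psi|<\infty$. By stationarity the same statements hold for every $\sigma_x$. Each eigenvalue is an atom of some $\sigma_x$, and $\gamma\in\Gamma$ can be arbitrarily small. This proves (1).

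For (2), split $P_I=P_{\Sigma_n}+P_{I\setminus\Sigma_n}$. For all $t$,
\[
\big\|\I_{\{|x|\ge L\}}e^{-itH}P_I\I_0\big\|_{\HS}^2\le2\big\|\I_{\{|x|\ge L\}}P_{\Sigma_n}\big\|_{\HS}^2+2\sigma_0(I\setminus\Sigma_n).
\]
By \eqref{e:trace} and \eqref{e:Sigma}, the expectation of the right side is at most $CL^{-2\beta}2^{2n(\beta+d)}+C2^{-n\gamma/8}$. Choosing $n$ with $2^{2n(\beta+d)}\asymp L^\beta$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} M. Aizenman, S. Molchanov: Localization at large disorder and at extreme energies: an elementary derivation, \emph{Comm. Math. Phys.} 157 (1993).
\bibitem{BG} R. M. Blumenthal, R. K. Getoor: Some theorems on stable processes, \emph{Trans. Amer. Math. Soc.} 95 (1960).
\bibitem{BK} J. Bourgain, C. Kenig: On localization in the continuous Anderson--Bernoulli model in higher dimension, \emph{Invent. Math.} 161 (2005).
\bibitem{CKW} X. Chen, K. Kaleta, J. Wang: Heat kernels and Green functions for fractional Schr\"odinger operators with confining potentials, arXiv preprint, February 2025.
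\bibitem{CHN} J.-M. Combes, P. D. Hislop, S. Nakamura: The $L^p$-theory of the spectral shift function, the Wegner estimate, and the integrated density of states for some random operators, \emph{Comm. Math. Phys.} 218 (2001).
\bibitem{DKP} A. Di Castro, T. Kuusi, G. Palatucci: Local behavior of fractional $p$-minimizers, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016).
\bibitem{DMR} M. Disertori, R. Maturana Escobar, C. Rojas-Molina: Decay of the Green's function of the fractional Anderson model and connection to long-range SAW, arXiv:2306.02860.
\bibitem{DV} M. D. Donsker, S. R. S. Varadhan: Asymptotics for the Wiener sausage, \emph{Comm. Pure Appl. Math.} 28 (1975).
\bibitem{vDK} H. von Dreifus, A. Klein: A new proof of localization in the Anderson tight binding model, \emph{Comm. Math. Phys.} 124 (1989).
\bibitem{FM} M. Filoche, S. Mayboroda: Universal mechanism for Anderson and weak localization, \emph{Proc. Natl. Acad. Sci. USA} 109 (2012).
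\bibitem{FS} J. Fr\"ohlich, T. Spencer: Absence of diffusion in the Anderson tight binding model for large disorder or low energy, \emph{Comm. Math. Phys.} 88 (1983).
\bibitem{GR} M. Gebert, C. Rojas-Molina: Lifshitz tails for the fractional Anderson model, arXiv:1910.02077.
\bibitem{GHK} F. Germinet, P. D. Hislop, A. Klein: Localization for Schr\"odinger operators with Poisson random potential, \emph{J. Eur. Math. Soc.} 9 (2007).
\bibitem{HKNSV} D. Hundertmark, R. Killip, S. Nakamura, P. Stollmann, I. Veseli\'c: Bounds on the spectral shift function and the density of states, \emph{Comm. Math. Phys.} 262 (2006).
\bibitem{JS1} H. Jiang, Y. Shi: All-disorder localization for the one-dimensional Anderson model with power-law hopping, arXiv:2611.02724.
\bibitem{JS2} H. Jiang, Y. Shi: Localization for Anderson models with power-law hopping at non-subcritical decay exponents, arXiv:2612.05335.
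\bibitem{KK} K. Kaleta, T. Kulczycki: Intrinsic ultracontractivity for Schr\"odinger operators based on fractional Laplacians, \emph{Potential Anal.} 33 (2010).
\bibitem{KP1} K. Kaleta, K. Pietruska-Pa{\l}uba: The quenched asymptotics for nonlocal Schr\"odinger operators with Poissonian potentials, arXiv:1601.05597.
\bibitem{KP2} K. Kaleta, K. Pietruska-Pa{\l}uba: Lifschitz tail for alloy-type models driven by the fractional Laplacian, arXiv:1906.03419.
\bibitem{O} H. \^Okura: On the spectral distributions of certain integro-differential operators with random potential, \emph{Osaka J. Math.} 16 (1979).
\bibitem{Sh} Y. Shi: A multi-scale analysis proof of the power-law localization for random operators on $\Z^d$, arXiv:2004.07520.
\bibitem{Si1} B. Simon: A canonical decomposition for quadratic forms with applications to monotone convergence theorems, \emph{J. Funct. Anal.} 28 (1978).
\bibitem{Si2} B. Simon: \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.
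\end{thebibliography}
\end{document}
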